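\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\DHR}{DHR}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
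\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}

\title[Fusion category symmetries on the lattice]{Fusion category symmetries on the lattice:\\ classification and local dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the fusion category symmetries of spin chains and anyon chains, in the sense of Evans and Jones, up to bounded spread isomorphism and without ancillas. Every such symmetry comes from a bi-infinite path of module functors, which is unique up to interleaving. We deduce that a fusion category $\cC$ acts on the spin chain with $d$-dimensional sites if and only if an explicit integer $\nu(\cC)$ divides a power of $d$. For finite groups, this shows that the known obstruction coming from the order of the anomaly is the only one. In contrast, there are anomalous non-invertible symmetries that act on the chain for every $d\ge2$. Finally, for any fusion category symmetry of a spin chain, we show that some symmetric finite range Hamiltonian has a pure symmetric gapped ground state exactly when the category has a fiber functor.
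\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In one spatial dimension, the finite internal symmetries of a quantum system, invertible or not, are expected to form a unitary fusion category \cite{TW}. Evans and Jones \cite{EJ} made this precise for infinite chains. In their framework, a symmetry of a quasi-local algebra $A$ is a \textit{physical boundary subalgebra} $B\subseteq A$ of symmetric operators, and the symmetry category $\cC$ is extracted from the inclusion. They proved that $\cC$ occurs on \textit{some} tensor product chain $\otimes_{\Z}M_d(\C)$ exactly when it is integral, and that $d=\dim\cC$ then works. They also asked for a classification of the physical boundary subalgebras of a given $A$ up to bounded spread equivalence.

Later progress has come from relaxing the setting. If the symmetry may mix with quantum cellular automata, weakly integral categories become available \cite{Ina26,JY,WIS}. Bunner and Jones \cite{BJ} showed that after adding infinite-dimensional ancillas, every fusion category acts on a tensor product, and all its standard anyon chain realizations become equivalent. Group actions have been classified up to stacking with on-site actions \cite{BDDC,SS}. These results do not say which categories act on a \textit{given} chain, such as a chain of qubits. Nor do they say whether the axioms allow non-invertible symmetries beyond those built from module categories. We answer both questions.

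A \textit{path} over $\cC$ is a sequence of module functors
$$\cdots\longrightarrow\cM_{-1}\xrightarrow{\ T_0\ }\cM_0\xrightarrow{\ T_1\ }\cM_1\longrightarrow\cdots$$
between possibly decomposable $\cC$-module categories. It is \textit{primitive} if all sufficiently long composites contain every simple module functor. The natural endomorphisms of the composites form a quasi-local algebra $A(T)$, and the module natural endomorphisms form a subalgebra $B(T)$. We call the algebras $A(T)$ \textit{anyon chains}; they include the tensor product chains. Two paths are \textit{interleaved} if, after grouping sites into blocks, they are the two bracketings $\cdots(U_0V_0)(U_1V_1)\cdots$ and $\cdots(V_0U_1)(V_1U_2)\cdots$ of a third path. The following is proved in Section \ref{sec:paths}.

\begin{thmalpha}[Classification]\label{thmA}
Let $\cC$ be a unitary fusion category.
\begin{enumerate}
\item For every primitive path $T$ over $\cC$, the inclusion $B(T)\subseteq A(T)$ is a physical boundary subalgebra with symmetry category $\cC$.
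\item Every physical boundary subalgebra of an anyon chain with symmetry category $\cC$ is bounded spread equivalent to one of these.
\item Two primitive paths give bounded spread equivalent inclusions if and only if they are interleaved, after twisting one of them by an autoequivalence of $\cC$.
\end{enumerate}
\end{thmalpha}

This answers the question of Evans and Jones for all anyon chains. Interleaving involves only isomorphism classes of functors, so it is a condition on fusion rules.

\subsection{Symmetries of a given tensor product chain}
A module endofunctor $S$ of a module category $\cM$ acts on $K_0(\cM)$ by a non-negative integer matrix $[S]$. Define
\begin{equation}\label{eq:nu}
\nu(\cC):=\gcd\{\tr[S]\ :\ \operatorname{rank}[S]\le1\},
\end{equation}
where $\cM$ and $S$ both vary. It suffices to use the finitely many indecomposable $\cM$, so $\nu(\cC)$ is found from their fusion rules by integer linear algebra. It is $0$ if $\cC$ is not integral, and otherwise it divides $\dim\cC$. Hence the next result (Theorem \ref{thm:dimension}) contains the integrality theorem of \cite{EJ}.

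\begin{thmalpha}\label{thmB}
Let $d\ge2$. A unitary fusion category $\cC$ is realized as symmetries of $\otimes_{\Z}M_d(\C)$ if and only if $\nu(\cC)$ divides a power of $d$.
\end{thmalpha}

For a finite group $G$ with anomaly $\omega$, Evington and Gir\'on Pacheco \cite{EGP} showed that the order of $[\omega]$ must divide a power of $d$; see also \cite{Liu}. They obtained a partial converse with $d=|G|$. In Section \ref{subsec:examples} we prove the full converse, and show that non-invertible anomalies behave differently.

\begin{thmalpha}\label{thmC}
The category $\Hilb(G,\omega)$ is realized on $\otimes_{\Z}M_d(\C)$, $d\geq 2$, if and only if the order of $[\omega]$ divides a power of $d$. On the other hand, there are infinitely many fusion categories with no fiber functor that are realized on $\otimes_{\Z}M_d(\C)$ for every $d\ge2$.
\end{thmalpha}

\subsection{Symmetric states}
The anomaly enforced gaplessness theorem of \cite{EJ} uses a categorical definition of ``gapless'' that does not refer to a Hamiltonian. We prove the statement about spectral gaps predicted in \cite{TW}, together with its converse (Theorem \ref{thm:LSM}).

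\begin{thmalpha}\label{thmD}
Let $B\subseteq\otimes_{\Z}M_d(\C)$ be any physical boundary subalgebra, with symmetry category $\cC$. Some symmetric finite range Hamiltonian has a pure symmetric gapped ground state if and only if $\cC$ has a fiber functor.
\end{thmalpha}

The obstruction was known for groups \cite{KS}, and for matrix product states with matrix product operator symmetry \cite{GLM}. Gapped models for particular realizations of $\cC$ were built in \cite{Ina22}.

\subsection{Remarks}
For constant paths on an indecomposable module category, part (1) of Theorem \ref{thmA} comes from \cite{Jon,JSW,EJ}. Regrouping half-sites to reach a tensor product is the idea behind the construction in \cite{EJ}. Interleaving is modeled on shift equivalence in symbolic dynamics \cite{Wil}, and on the intertwining arguments that classify AF actions up to C*-isomorphism \cite{CHJ}.

We do not impose translation invariance. The realizations built for Theorem \ref{thmB} are periodic, but we do not determine when the period can be one site. We also make no claim about quasi-local algebras $A$ other than anyon chains.

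\subsection{Structure of the paper}
Section \ref{sec:background} recalls the framework and restricts a symmetry to half-lines. Section \ref{sec:paths} proves the classification. Sections \ref{sec:tensor} and \ref{sec:states} treat tensor product chains and symmetric states. We refer to \cite{EGNO} for tensor categories. All categories and functors are unitary, $\Hilb$ denotes finite-dimensional Hilbert spaces, $d_c$ is the dimension of $c\in\cC$, and $D=\dim\cC=\sum_{c\in\Irr(\cC)}d_c^2$.

\section{Local subalgebras and DHR bimodules}\label{sec:background}

We follow \cite[Sections 2 and 3]{EJ}. Let $A$ be a quasi-local algebra over $\Z$ with finite-dimensional interval algebras $A_I$. We write intervals as $I=(a,b]$, and $I^{+R}$ is the $R$-neighborhood of $I$. Elements of $\bigcup_IA_I$ are called \textit{local}. We put $A_{>a}=\bigcup_bA_{(a,b]}$, \textit{without} taking the closure, and define $A_{\le a}$ similarly. ``Every long interval'' means every interval whose length exceeds some constant.

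An isomorphism $\alpha:A\to A'$ has \textit{bounded spread} if $\alpha(A_I)\subseteq A'_{I^{+R}}$ for some $R$ and all $I$; its inverse then has bounded spread too. It is a \textit{bounded spread equivalence} from $B\subseteq A$ to $B'\subseteq A'$ if also $\alpha(B)=B'$.

\begin{defn}
A unital C*-subalgebra $B\subseteq A$ is a \textit{local subalgebra} if the following hold.
\begin{enumerate}
\item[(L1)] The algebras $B_I=B\cap A_I$ have dense union in $B$.
\item[(L2)] There is $R\ge0$ such that the centralizer $Z_A(B_{I^c})$ lies in $A_{I^{+R}}$ for all $I$. For $I=\varnothing$ this means $Z_A(B)=\C$.
\item[(L3)] There is a faithful conditional expectation $E:A\to B$ such that for every long interval $I$, there is a finite set $\{u_i\}\subseteq A_I$ with $x=\sum_iu_iE(u_i^*x)$ for all $x\in A$.
\end{enumerate}
\end{defn}

By (L2), $E(A_I)\subseteq B_{I^{+R}}$. The index $\sum_iu_iu_i^*$ is a positive scalar, and there is a constant $\kappa$ with $x\le\kappa E(x)$ for all $x\ge0$ \cite{Wat}.

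A \textit{basis} of a correspondence is a finite set $\{\xi_i\}$ with $\eta=\sum_i\xi_i\langle\xi_i|\eta\rangle$ for all $\eta$. A vector is \textit{localized} in $I$ if it commutes with $B_{I^c}$. The $B$-$B$ correspondences with a basis localized in every long interval form a braided C*-tensor category $\DHR(B)$ \cite{Jon}. The braiding satisfies
\begin{equation}\label{eq:braid}
\sigma_{Y,Z}(y\boxtimes z)=z\boxtimes y\qquad\text{if $y$ is localized far enough to the left of $z$.}
\end{equation}
Let $\DHR_-(A|B)$ be the category of $A$-$A$ correspondences which have, for every long interval $(a,b]$, a basis commuting with $B_{\le a}$ and with $A_{>b}$. We call such a basis \textit{adapted} to $(a,b]$.

\begin{thm}[{\cite[Sections 3.1 and 3.2]{EJ}}]\label{thm:EJ}
If $B\subseteq A$ is local, then $A$ is a connected commutative Q-system in $\DHR(B)$. Restriction to $B$ identifies $\DHR_-(A|B)$ with the category of right $A$-modules $(X,m_X)$ in $\DHR(B)$. The left action of $A$ on $X$ is $\ell^-:=m_X\circ\sigma_{X,A}^{-1}$.
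\end{thm}

Put $\ell^+:=m_X\circ\sigma_{A,X}$. The module $X$ is \textit{local} if $\ell^+=\ell^-$. By \eqref{eq:braid}, if $x\in A$ is local and $\xi\in X$ is localized far enough to its right, then
\begin{equation}\label{eq:ell}
(\ell^+-\ell^-)(x\boxtimes\xi)=\xi x-x\xi .
\end{equation}

\begin{defn}
A local subalgebra is a \textit{physical boundary subalgebra} if $\DHR(B)$ is a fusion category and the canonical braided functor $\DHR(B)\to\mathcal Z(\DHR_-(A|B))$ is an equivalence. Its \textit{symmetry category} is $\DHR_-(A|B)$.
\end{defn}

By \cite[Corollary 3.30]{DMNO}, it is equivalent to ask that $\DHR(B)$ be a non-degenerate braided fusion category in which every local $A$-module is a multiple of $A$. Bounded spread isomorphisms preserve physical boundary subalgebras and their symmetry categories \cite[Section 3.3]{EJ}.

\subsection{Restriction to half-lines}\label{subsec:half}
Let $B\subseteq A$ be local, and let $N_a$ be the algebra of local elements of $A$ that commute with $B_{\le a}$. By (L2),
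\begin{equation}\label{eq:sandwich}
A_{>a}\subseteq N_a\subseteq A_{>a-R}.
\end{equation}
For $X\in\DHR_-(A|B)$, let $X_a$ be the space of vectors that commute with $B_{\le a}$, and with $A_{>e}$ for some $e$. This is an $N_a$-bimodule, and by (L2) its inner products lie in $N_a$. So any basis of $X$ adapted to an interval to the right of $a$ is a basis of $X_a$ over $N_a$.

Intertwiners preserve these subspaces, and products of adapted bases are adapted. Hence $X\mapsto X_a$ is a tensor functor, and $\cK\mapsto X_a\boxtimes_{N_a}\cK$ makes the category $\Rep(N_a)$ of Hilbert space representations a left module category over $\DHR_-(A|B)$. For $a\le b$, the map
\begin{equation}\label{eq:res}
X_b\boxtimes_{N_b}\cK\longrightarrow X_a\boxtimes_{N_a}\cK,\qquad\xi\boxtimes\psi\mapsto\xi\boxtimes\psi,
\end{equation}
is unitary, since $X_b$ contains a basis of $X_a$. These unitaries make restriction $\Rep(N_a)\to\Rep(N_b)$ a module functor, compatibly with composition.

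The physical boundary condition will enter through the next lemma. Its second part is a lattice form of the projection onto local modules in \cite{KO}.

\begin{lem}\label{lem:lagrangian}
Let $B\subseteq A$ be a physical boundary subalgebra with symmetry category $\cC$, and let $b\in\Z$.
\begin{enumerate}
\item If a local element $x\in A$ commutes with $X_b$ for every $X\in\cC$, then $x\in B$.
\item Let $X\in\cC$ be simple and not isomorphic to $A$, and let $\{u_i\}\subseteq A_{\le b-R}$ be as in \textup{(L3)}. Then $\sum_iu_i\xi u_i^*=0$ for all $\xi\in X_b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Y\in\DHR(B)$ be simple, with a basis $\{y_j\}$ localized far to the right. In $X=Y\boxtimes_BA$ we have $y_j\boxtimes1\in X_b$, so
$$\sigma_{Y,A}^{-1}(x\boxtimes y_j)=x(y_j\boxtimes1)=y_j\boxtimes x=\sigma_{A,Y}(x\boxtimes y_j).$$
Thus the monodromy $\sigma_{Y,A}\sigma_{A,Y}$ fixes $x\boxtimes y$ for all $y\in Y$, and its normalized partial trace over $Y$ fixes $x$. On a simple summand $Z$ of $A$, this partial trace is the $(Z,Y)$ entry of the $S$-matrix divided by $d_Zd_Y$. As the $S$-matrix is invertible, these scalars all equal $1$ only if $Z$ is the unit. So $x$ lies in the unit isotypic part of $A$, which is $B$.

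(2) Put $\zeta=\sum_iu_i\xi u_i^*$. For $x\in A_{\le b-R}$ we have $E(u_j^*xu_i)\in B_{\le b}$, so
$$x\zeta=\sum_{i,j}u_jE(u_j^*xu_i)\xi u_i^*=\sum_{i,j}u_j\xi E(u_j^*xu_i)u_i^*=\zeta x.$$
Under Frobenius reciprocity, $\ell^+-\ell^-$ corresponds to the right $A$-module morphism
$$G:X\to A\boxtimes_BX,\qquad G(\eta)=\sum_jw_j\boxtimes(\ell^+-\ell^-)(w_j^*\boxtimes\eta),$$
where $\{w_j\}$ is any basis of $A$ over $B$. It is non-zero because $X$ is not local, and hence injective because $X$ is simple. Taking the $w_j$ far to the left, \eqref{eq:ell} gives $G(\zeta)=0$.
\end{proof}

\section{Physical boundary subalgebras from paths}\label{sec:paths}

From now on, a module category is a non-zero, finitely semisimple, left $\cC$-module category, unless it is explicitly of the form $\Rep(N)$. Up to unitary equivalence there are finitely many indecomposable ones \cite[Section 9.1]{EGNO}, \cite{Reu}. The module functors between two module categories form a finitely semisimple category, and each module functor $S$ has a dual $\bar S$.

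We suppress associators, write $cm$ for the action of $c\in\cC$, and write functors \textit{on the right}. Thus $(cm)S=c(mS)$, and $SS'$ means first $S$, then $S'$. An object $m\in\cM$ is the same as a module functor $\cC\to\cM$. So $m\bar m'\in\cC$ for $m,m'\in\cM$, and $\bar mn$ is a module functor $\cM\to\cN$ for $n\in\cN$.

The matrix of $S$ is $[S]_{mn}=\dim\Hom(n,mS)$, for $m,n$ simple. It determines the underlying linear functor up to unitary isomorphism. If $[S]$ has no zero row, normalizing the coevaluation gives an isometry of module functors $\one\to S\bar S$. If it has no zero column, we get an isometry $\one\to\bar SS$.

Let $\Nat(S,S')$ be the space of all natural transformations $f=(f_m:mS\to mS')_m$. The subspace $\Hom_\cC(S,S')$ of \textit{module maps} is defined by the condition $f_{cm}=1_c\otimes f_m$. The usual averaging formula
\begin{equation}\label{eq:average}
E_\cC(f)_m=\frac1D\sum_{c\in\Irr(\cC)}d_c^2\,(s_c^*\otimes1)(1_{\bar c}\otimes f_{cm})(s_c\otimes1),
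\end{equation}
with $s_c:\one\to\bar cc$ an isometry, projects $\Nat(S,S')$ onto $\Hom_\cC(S,S')$.

\begin{defn}
A \textit{path} $T$ consists of module categories $\cM_k$ and module functors $T_k:\cM_{k-1}\to\cM_k$ for $k\in\Z$, whose matrices have no zero rows or columns. For $I=(a,b]$, put $T_I=T_{a+1}\cdots T_b$. The path is \textit{primitive} if there is $r\ge1$ such that $T_I$ contains every simple module functor $\cM_a\to\cM_b$ whenever $|I|\ge r$.
\end{defn}

We use primitivity in the following form. For $|I|\ge r$ and any module functor $S:\cM_a\to\cM_b$,
\begin{equation}\label{eq:prim}
\text{there are finitely many }v_i\in\Hom_\cC(S,T_I)\text{ with }\textstyle\sum_iv_i^*v_i=1_S.
\end{equation}
Taking $S=\bar mn$ shows that all entries of $[T_I]$ are positive.

For non-empty $I$, set $A(T)_I=\Nat(T_I,T_I)$. If $J<I<K$ are adjacent intervals, then $f\mapsto(f_{mT_J}\otimes1_{T_K})_m$ embeds $A(T)_I$ in $A(T)_{J\cup I\cup K}$. An element is a module map if and only if its image is. Let $A(T)$ be the inductive limit C*-algebra, and let $B(T)$ be the closure of the module maps.

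\begin{defn}
An \textit{anyon chain} is the algebra $A(\Gamma)$ of a primitive path $\Gamma$ over $\Hilb$.
\end{defn}

Anyon chains are simple C*-algebras, by positivity of the matrices $[\Gamma_I]$. The constant path $\C^d:\Hilb\to\Hilb$ gives $\otimes_\Z M_d(\C)$. For a primitive path $T$ over $\cC$, the algebra $A(T)$ is the anyon chain of the underlying path of linear functors.

\begin{prop}\label{prop:local}
If $T$ is primitive, then $B=B(T)$ is a local subalgebra of $A=A(T)$, with $R=0$ and $B_I=\End_\cC(T_I)$. In particular $N_a=A_{>a}$.
\end{prop}

\begin{proof}
The maps \eqref{eq:average} are compatible with the embeddings, so they define a conditional expectation $E:A\to B$. The term $c=\one$ gives $E(x)\ge x/D$ for $x\ge0$, so $E$ is faithful. Since $E(A_I)=\End_\cC(T_I)$, we obtain the description of $B_I$, and (L1).

For (L2), let $I=(a,b]$ be non-empty and let $x\in Z_A(B_{I^c})$. Choose $x'\in A_{(a',b']}$ with $a'<a$, $b<b'$ and $\|x-x'\|<\epsilon$. Put $J=(a',a]$ and $L=(a'-r,a']$. Take an isometric module map $s:\one\to\bar T_JT_J$, and maps $v_i:T_LT_J\bar T_J\to T_L$ as in \eqref{eq:prim}. The elements
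$$w_i=(v_i\otimes1_{T_J})(1_{T_LT_J}\otimes s)\in B_{L\cup J}$$
satisfy $\sum_iw_i^*w_i=1$, so the contraction $y\mapsto\sum_iw_i^*yw_i$ fixes $x$. By naturality of $x'$, it sends $x'$ to the element of $A_{(a,b']}$ with components
$$(1_m\otimes s^*\otimes1)\,x'_{m\bar T_J}\,(1_m\otimes s\otimes1),\qquad m\in\cM_a.$$
The mirror image construction at the right end then produces an element of $A_I$ within $\epsilon$ of $x$. Hence $x\in A_I$. An element of $Z_A(B)$ therefore lies in every non-empty interval algebra. It is central, and thus scalar.

For (L3), let $|I|\ge r$, and let $\{u_i\}$ be a basis for the expectation $E:A_I\to B_I$ of finite-dimensional algebras. The required identity holds on the span of $A_IB$, so it suffices to show that this span contains each $x\in A_{J\cup I\cup K}$, for $J<I<K$ adjacent. Put $S=\bar T_JT_JT_IT_K\bar T_K$. By duality, $x=(1_{T_J}\otimes g\otimes1_{T_K})\circ\eta$, where $g\in\Nat(S,T_I)$ and $\eta$ is a module map built from coevaluations. With $v_i:S\to T_I$ as in \eqref{eq:prim},
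$$x=\sum_i(gv_i^*)\cdot\big((1\otimes v_i\otimes1)\eta\big).$$
The first factor in each term lies in $A_I$, and the second lies in $B$.
\end{proof}

\subsection{Representations of half-line algebras}
Let $A=A(\Gamma)$ be an anyon chain, with $\Gamma_k:\cV_{k-1}\to\cV_k$. Let $\cV_\infty$ be the algebraic inductive limit of the $*$-categories $\cV_k$ as $k\to+\infty$, so that $m\in\cV_a$ is identified with $m\Gamma_{(a,b]}$. Then
$$A_{>a}=\bigoplus_{m\in\Irr(\cV_a)}\End_{\cV_\infty}(m).$$
A \textit{tail} is a linear $*$-functor $t$ from $\cV_\infty$ to Hilbert spaces of arbitrary dimension. For $m\in\cV_a$, let $t_a(m)$ denote the representation $f\mapsto t(f_m)$ of $A_{>a}$ on $t(m)$. Its restriction to $A_{>b}$ is $t_b(m\Gamma_{(a,b]})$.

Consider representations $\cK,\cK'$ of subalgebras of $A$ that contain some $A_{>a}$. We say $\cK$ is \textit{dominated} by $\cK'$ if, after restriction to some $A_{>e}$, it embeds in a finite multiple of $\cK'$. This relation is transitive. In the setting of Section \ref{subsec:half},
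\begin{equation}\label{eq:dom}
X_a\boxtimes_{N_a}\cK\ \text{ is dominated by }\ \cK,
\end{equation}
through the isometry $\xi\boxtimes\psi\mapsto(\langle\xi_i|\xi\rangle\psi)_i$ defined by an adapted basis.

\begin{lem}\label{lem:tails}
Irreducible tails exist, and every irreducible representation of $A_{>a}$ is isomorphic to $t_a(m)$ for an irreducible tail $t$ and a simple $m$. If $t$ is irreducible, then:
\begin{enumerate}
\item The functor $t_a:\cV_a\to\Rep(A_{>a})$ is fully faithful, and the representations $t_a(m)$ are jointly faithful.
\item For any $b$ and any non-zero $n\in\cV_b$, a representation of $A_{>a}$ is dominated by $t_b(n)$ if and only if it is isomorphic to some $t_a(m)$.
\end{enumerate}
\end{lem}

\begin{proof}
By primitivity, every object of $\cV_\infty$ is a summand of a finite multiple of any given $m\ne0$. So $t\mapsto t(m)$ is an equivalence from tails to representations of $\End_{\cV_\infty}(m)$, with inverse given by tensoring with $\Hom_{\cV_\infty}(m,-)$. Consequently the isomorphism classes of pairs $(t,m)$, with $t$ irreducible and $m\in\cV_a$ simple, parametrize the irreducible representations of $A_{>a}$. This proves the first sentence and full faithfulness. Joint faithfulness on $A_{(a,b]}$ follows because $t_b$ is a faithful functor.

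Each $t_a(m)$ is dominated by $t_b(n)$, again by primitivity. Conversely, a representation dominated by $t_b(n)$ has finite-dimensional commutant by (1). So it is a finite sum of irreducibles $t'_a(m')$. Restricting each to $A_{>e}$ for large $e$ shows that $t'\cong t$.
\end{proof}

\subsection{The symmetry category of a path}
Fix a primitive path $T$ over $\cC$, and write $A=A(T)$ and $B=B(T)$. For $c\in\cC$ and $I=(a,b]$, let $F(c)_I$ be the space of families $\xi_m:mT_I\to cmT_I$ natural in $m\in\cM_a$. It is an $A_I$-correspondence, with
$$(f\xi g)_m=f_{cm}\xi_mg_m,\qquad\langle\xi|\eta\rangle_m=\xi_m^*\eta_m .$$
The embeddings $\xi\mapsto(\xi_{mT_J}\otimes1_{T_K})_m$ respect this structure. Let $F(c)$ be the completed inductive limit.

By naturality, $F(c)_I$ commutes with $A_{>b}$ and with $B_{\le a}$. If $|I|\ge r$, positivity of $[T_I]$ provides $\xi_i\in F(c)_I$ with $\sum_i(\xi_i)_m(\xi_i)_m^*=1$ for all $m$. These form an adapted basis. So $F(c)\in\DHR_-(A|B)$ and $F(c)_a=\bigcup_bF(c)_{(a,b]}$. For $f\in A_J$ with $J<I$, naturality of the $\xi_i$ gives
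\begin{equation}\label{eq:star}
f\xi_i=\xi_if\ \text{ for all }i\quad\Longleftrightarrow\quad f_{cm}=1_c\otimes f_m\ \text{ for all }m.
\end{equation}
The bimodule isometries $F(c)\boxtimes_AF(c')\to F(cc')$ given by $\xi\boxtimes\eta\mapsto(\xi_{c'm}\eta_m)_m$ are associative and send products of bases to bases. Hence $F$ is a unitary tensor functor.

For an irreducible tail $t$, the formula $\xi\boxtimes\psi\mapsto t(\xi_m)\psi$ defines unitaries
\begin{equation}\label{eq:tmodule}
F(c)_a\boxtimes t_a(m)\cong t_a(cm).
\end{equation}
They are compatible with the tensor structure of $F$ and with \eqref{eq:res}. So the $t_a$ are fully faithful \textit{module} functors, and they identify $T_I$ with restriction as a module functor.

\begin{thm}\label{thm:realize}
The functor $F:\cC\to\DHR_-(A|B)$ is an equivalence, and $B(T)\subseteq A(T)$ is a physical boundary subalgebra.
\end{thm}

\begin{proof}
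Fix an irreducible tail $t$, a simple object $m_0\in\cM_0$, and an isometry $s:\one\to m_0\bar m_0$ in $\cC$.

\textit{Step 1: $F$ is fully faithful.} Faithfulness is clear. By \eqref{eq:tmodule} and Lemma \ref{lem:tails}, an intertwiner $F(c)\to F(c')$ induces natural maps $\zeta^a_m:cm\to c'm$ for $m\in\cM_a$, and is determined by $\zeta^a$ for any one $a$. They satisfy $\zeta^r_{mS}=\zeta^0_m\otimes1_S$ for $S=T_{(0,r]}$. By \eqref{eq:prim}, the same holds for every module functor $S:\cM_0\to\cM_r$. Taking $m=m_0$ and $S=\bar m_0n$, we find
$$\zeta^r_n=h\otimes1_n,\qquad h=(1_{c'}\otimes s^*)(\zeta^0_{m_0}\otimes1_{\bar m_0})(1_c\otimes s).$$
So the intertwiner is $F(h)$.

\textit{Step 2: $F$ is essentially surjective.} Let $X\in\DHR_-(A|B)$. By \eqref{eq:dom} and Lemma \ref{lem:tails}, there are linear functors $\Phi_a:\cM_a\to\cM_a$ with natural unitaries $X_a\boxtimes t_a(m)\cong t_a(\Phi_a(m))$. For $I=(a,b]$, the maps \eqref{eq:res} become unitaries
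$$\theta_{m,T_I}:\Phi_b(mT_I)\to\Phi_a(m)T_I,$$
natural in $m$ and multiplicative in $I$. They intertwine the two actions of $\End_\cC(T_I)=B_I$, because $B_I$ commutes with $X_b$. So for $|I|\ge r$, the formula
$$\theta_{m,S}=\sum_i(1\otimes v_i^*)\,\theta_{m,T_I}\,\Phi_b(1_m\otimes v_i),$$
with $v_i$ as in \eqref{eq:prim}, extends them to unitaries natural in $m$ and in the module functor $S:\cM_a\to\cM_b$. If $K$ is adjacent to $I$ on the right, then $\theta_{m,ST_K}=(\theta_{m,S}\otimes1)\theta_{mS,T_K}$, since both sides are natural in $S$ and agree for $S=T_I$.

Put $c=\Phi_0(m_0)\bar m_0\in\cC$. For $b\ge r$ and $n\in\cM_b$, define natural isometries
$$j_n=\theta_{m_0,\bar m_0n}\circ\Phi_b(s\otimes1_n):\Phi_b(n)\to cn.$$
Multiplicativity and naturality of $\theta$ give
\begin{equation}\label{eq:j}
j_{nT_K}=(j_n\otimes1_{T_K})\,\theta_{n,T_K}.
\end{equation}
For $\xi\in X_b$, the operators $t(n)\to t(cn)$ given by $\psi\mapsto t(j_n)(\xi\boxtimes\psi)$ are natural in $n$, and commute with $A_{>e}$ for large $e$. By Lemma \ref{lem:tails}(1), they equal $t(\widehat\xi_n)$ for a unique $\widehat\xi\in F(c)_b$. The map $\xi\mapsto\widehat\xi$ is $A_{>b}$-bimodular and preserves inner products. By \eqref{eq:j}, it does not depend on $b\geq r$.

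Since $X_r$ contains a basis, this map extends to an adjointable right $A$-linear isometry $V:X\to F(c)$, which is left $A_{>r}$-linear. For $x\in B_{\le b}$ and $\xi\in X_b$ we have $V(x\xi)=\widehat\xi x=x\widehat\xi$. As $X_b$ contains a basis and $b\geq r$ is arbitrary, $V$ is left $B$-linear. By (L3), $A_{>r}$ and $B$ generate $A$, so $V$ is an intertwiner. Thus $X$ is a summand of $F(c)$, and by Step 1 it lies in the essential image of $F$.

\textit{Step 3: $\DHR(B)$ is fusion.} Each $Y\in\DHR(B)$ is a summand of $Y\boxtimes_BA$, which by Theorem \ref{thm:EJ} and Step 2 is the restriction of some $F(c)$. Since $E$ has finite index, the restrictions of $F(c)$ and $F(\bar c)$ are dual to each other. The center of $B$ is trivial, so they are finite sums of dualizable simple objects \cite{LR}. Finally, $\Irr(\cC)$ is finite.

\textit{Step 4: local modules are trivial.} Suppose $F(c)$ is local. By \eqref{eq:ell} and \eqref{eq:star}, $f_{cm}=1_c\otimes f_m$ for all $f\in A_{(0,r]}$. By \eqref{eq:prim}, this then holds for every natural endomorphism $f$ of every module functor $S:\cM_0\to\cM_r$. For $x\in\cC$, let $p_x$ be the projection onto the unit isotypic part of $x$. Take $S=\bar m_0n$ with $n\ne0$, and $f_m=p_{m\bar m_0}\otimes1_n$. We get $p_{cm_0\bar m_0}=1_c\otimes p_{m_0\bar m_0}$. So $c$ is a multiple of $\one$.

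\textit{Step 5: $\DHR(B)$ is non-degenerate.} Let $Y$ be simple and have trivial monodromy with every object. Then $Y\boxtimes_BA$ is local, so by Step 4 we may assume $Y\subseteq A$. A localized basis of $Y$ consists of local elements $y_j\in A$, by (L2). On each $F(c)$, the maps $\ell^+$ and $\ell^-$ agree on $Y\boxtimes_B F(c)$. By \eqref{eq:ell} and \eqref{eq:star}, the $y_j$ are module maps. Hence $Y=B$.
\end{proof}

\subsection{Reconstructing the path}

\begin{thm}\label{thm:reconstruct}
Let $A$ be an anyon chain, and let $B\subseteq A$ be a physical boundary subalgebra with symmetry category $\cC$. Then $B\subseteq A$ is bounded spread equivalent to $B(T)\subseteq A(T)$ for a primitive path $T$ over $\cC$.
\end{thm}

\begin{proof}
Write $A=A(\Gamma)$ and fix an irreducible tail $t$.

\textit{Step 1: the path.} Let $\cM_a\subseteq\Rep(N_a)$ be the full subcategory of representations that embed in some $t_{a-R}(m)$; this makes sense by \eqref{eq:sandwich}. Since the matrices of $\Gamma$ have no zero columns, any smaller index in place of $a-R$ gives the same subcategory. The commutant of $N_a$ on $\bigoplus_{m\in\Irr(\cV_{a-R})}t_{a-R}(m)$ lies in that of $A_{>a}$, which is finite-dimensional. So $\cM_a$ is finitely semisimple.

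For $\cK=t_{a-2R}(m)$ and $X\in\cC$, the representation $X_a\boxtimes\cK$ is the restriction of $X_{a-R}\boxtimes\cK$. By \eqref{eq:dom} and Lemma \ref{lem:tails}(2), the latter has the form $t_{a-R}(m')$ as a representation of $A_{>a-R}$. Hence $\cM_a$ is a $\cC$-module category.

Let $T_k:\cM_{k-1}\to\cM_k$ be restriction. These are module functors, and their matrices have no zero rows or columns. If $b-R\ge a$, then as a linear functor $T_{(a,b]}$ factors into the restrictions
$$\cM_a\longrightarrow\cV_a\longrightarrow\cV_{b-R}\longrightarrow\cM_b.$$
The first has no zero row, the second is $\Gamma_{(a,b-R]}$, and the third has no zero column. So $[T_I]$ is positive for every long interval $I$.

\textit{Step 2: the isomorphism.} An element $x\in A_{(a,b-R]}$ lies in $N_a$ and commutes with $N_b$. Its action on the objects of $\cM_a$ is therefore a natural endomorphism $\pi(x)$ of $T_{(a,b]}$. This defines a unital $*$-homomorphism $\pi:A\to A(T)$ of bounded spread, which is injective because $A$ is simple.

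Conversely, let $f\in A(T)_{(a,b]}$. Its components on the objects $t_{a-R}(m)$ are natural in $m$ and commute with $A_{>b}$. By Lemma \ref{lem:tails}(1), they are given by a single $x\in A_{(a-R,b]}$. Every object of $\cM_{a-R}$ restricts to some $t_{a-R}(m)$, so $\pi(x)=f$ in $A(T)_{(a-R,b+R]}$. Thus $\pi$ is onto.

\textit{Step 3: $\pi(B)=B(T)$.} Let $x\in A_{(a,b-R]}$. By \eqref{eq:res}, $\pi(x)$ is a module map exactly when $x\xi\boxtimes\psi=\xi x\boxtimes\psi$ for all $X\in\cC$, $\xi\in X_b$, $\cK\in\cM_a$ and $\psi\in\cK$. These $\cK$ are jointly faithful, so the condition says that $x$ commutes with every $X_b$. This holds if $x\in B$, and the converse is Lemma \ref{lem:lagrangian}(1). Now take closures, using (L1).

\textit{Step 4: primitivity.} Let $I=(a,b]$ be long enough that $[T_I]$ is positive and $A_{(a,b-R]}$ contains a basis $\{u_i\}$ as in (L3). Identify $u_i$ with $\pi(u_i)$. For simple $c\not\cong\one$, Lemma \ref{lem:lagrangian}(2) says that $\sum_i(u_i)_{cm}(1_c\otimes(u_i^*)_m)=0$. Taking adjoints,
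$$\sum_i(1_c\otimes(u_i)_m)(u_i^*)_{cm}=0.$$
Let $S:\cM_a\to\cM_b$ be a simple module functor. Since $[T_I]$ is positive, there is a non-zero $g\in\Nat(S,T_I)$. When we expand the left side below using \eqref{eq:average}, only the term $c=\one$ survives:
$$\sum_iu_i\,E_\cC(u_i^*g)=\frac1D\Big(\sum_iu_iu_i^*\Big)g\ne0.$$
So one of the module maps $E_\cC(u_i^*g):S\to T_I$ is non-zero.
\end{proof}

\subsection{Bounded spread equivalences}

\begin{defn}
Paths $T$ and $T'$ over $\cC$ are \textit{interleaved} if there are $n\ge1$ and module functors $U_k:\cM_{2kn}\to\cM'_{(2k+1)n}$ and $V_k:\cM'_{(2k+1)n}\to\cM_{(2k+2)n}$ such that, for all $k\in\Z$,
$$U_kV_k\cong T_{(2kn,(2k+2)n]},\qquad V_kU_{k+1}\cong T'_{((2k+1)n,(2k+3)n]}.$$
\end{defn}

Pulling back the module structures of $T'$ along a tensor autoequivalence $\gamma$ of $\cC$ gives a path $\gamma^*T'$ with the same inclusion of algebras.

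\begin{thm}\label{thm:unique}
Primitive paths $T,T'$ over $\cC$ give bounded spread equivalent inclusions if and only if $T$ is interleaved with $\gamma^*T'$ for some $\gamma$.
\end{thm}

\begin{proof}
Given an interleaving, choose its isomorphisms to be unitary. Both inclusions are then the inclusion attached to the sequence $\dots,U_k,V_k,U_{k+1},\dots$, computed along two cofinal families of intervals. The resulting identification has spread at most $4n$.

Conversely, use a bounded spread equivalence to identify the two inclusions. We then have one inclusion $B\subseteq A$ with two nets $A_I$ and $A'_I$. Choose $n\geq1$ with $A_I\subseteq A'_{I^{+n}}$ and $A'_I\subseteq A_{I^{+n}}$ for all $I$. The two nets define the same category $\DHR_-(A|B)$ and the same notion of domination. Comparing the two equivalences from Theorem \ref{thm:realize} gives $\gamma$. The restrictions along
\begin{equation}\label{eq:chain}
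\cdots\supseteq A_{>0}\supseteq A'_{>n}\supseteq A_{>2n}\supseteq A'_{>3n}\supseteq\cdots
\end{equation}
are module functors by the argument for \eqref{eq:res}, since the spaces $\cdots\supseteq X_0\supseteq X'_n\supseteq X_{2n}\supseteq\cdots$ all contain bases.

Fix an irreducible tail $t$ for $T$ and a non-zero $m\in\cM_0$. The restriction of $t_0(m)$ to $A'_{>n}$ has finite-dimensional commutant. So it contains an irreducible $t'_n(m')$, where $t'$ is an irreducible tail for $T'$. The further restriction of $t'_n(m')$ to $A_{>2n}$ has the form $t_{2n}(m'')$ with $m''\ne0$. Hence $t_0(m)$ and $t'_n(m')$ dominate each other.

By Lemma \ref{lem:tails}(2), the essential image of each $t_a$ and of each $t'_a$ consists precisely of the representations dominated by $t_0(m)$. The restrictions along \eqref{eq:chain} preserve this class. Transporting them through the module equivalences \eqref{eq:tmodule} gives the required $U_k$ and $V_k$.
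\end{proof}

This completes the proof of Theorem \ref{thmA}. For constant paths, interleaving reduces to two equations.

\begin{cor}
Primitive constant paths $S$ and $S'$ are interleaved if and only if $UV\cong S^N$ and $VU\cong(S')^N$ for some $N\ge1$ and some module functors $U,V$.
\end{cor}

\begin{proof}
Given $U,V$, take $n=N$, $U_k=U$ and $V_k=VS^N$. Conversely, in an interleaving $[V_k]$ has no zero row and $[U_k][V_k]=[S]^{2n}$, so the entries of $[U_k]$ are bounded. Hence $U_k\cong U_l$ for some $k<l$. Take $U=U_k$ and $V=V_kU_{k+1}\cdots V_{l-1}$.
\end{proof}

\section{Categorical symmetries with prescribed local dimension}\label{sec:tensor}

Apply Theorem \ref{thm:unique} over $\Hilb$, comparing with the constant path $\C^d$. For a primitive path $T$, it shows that $A(T)$ is bounded spread isomorphic to $\otimes_\Z M_d(\C)$ exactly when there are $n\ge1$, column vectors $x_k$ and row vectors $y_k$ of positive integers with
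\begin{equation}\label{eq:rankone}
[T_{(2kn,(2k+2)n]}]=x_ky_k,\qquad y_kx_{k+1}=d^{2n}\qquad(k\in\Z).
\end{equation}
We now decide when such a path exists.

Let $\cM$ be indecomposable, and let $L_c$ be the matrix of $m\mapsto cm$. The matrix $L=\sum_{c\in\Irr(\cC)}L_c$ is symmetric with positive entries, and its Perron--Frobenius vector $v$ satisfies $L_cv=d_cv$. So $v$ can be taken rational exactly when $\cC$ is integral. In that case we normalize its entries to be positive integers with greatest common divisor $1$. We put $\rho_\cM=\bigoplus_mm^{\oplus v(m)}$, so that $c\rho_\cM\cong\rho_\cM^{\oplus d_c}$.

\begin{lem}\label{lem:rankone}
Let $\cM$ and $\cN$ be indecomposable.
\begin{enumerate}
\item If a module endofunctor $S$ of $\cM$ has a matrix of rank one, then $\cC$ is integral and $[S]=e\,v_\cM v_\cM^{T}$ for an integer $e\ge1$.
\item If $\cC$ is integral, then $\bar\rho_\cM\rho_\cN$ contains every simple module functor $\cM\to\cN$, and its matrix is $D\,v_\cM v_\cN^T$.
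\end{enumerate}
\end{lem}

\begin{proof}
(1) The matrix $[S]$ commutes with $L$. So its row and column spaces are spanned by non-negative rational eigenvectors of $L$, which must be multiples of $v_\cM$. The coefficient $e$ is an integer by our normalization.

(2) The first claim follows from $\Hom_\cC(S,\bar mn)\cong\Hom(mS,n)$. The multiplicity of $c$ in $m\bar\rho_\cM$ is $\dim\Hom(c\rho_\cM,m)=d_cv_\cM(m)$. So $m\bar\rho_\cM\rho_\cN$ is the sum of $Dv_\cM(m)$ copies of $\rho_\cN$.
\end{proof}

The diagonal blocks of a matrix of rank one have rank at most one. So indecomposable module categories suffice in \eqref{eq:nu}, and $\nu(\cC)=0$ unless $\cC$ is integral. If $\cC$ is integral, the endofunctor $\rho_\cC$ of the regular module category has matrix $v_\cC v_\cC^T$ and trace $D$, so $\nu(\cC)$ divides $D$. One may then also allow integer combinations of simple endofunctors in \eqref{eq:nu}, since adding a multiple of $\bar\rho_\cM\rho_\cM$ makes all coefficients positive.

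\begin{thm}\label{thm:dimension}
Let $d\ge2$. Then $\cC$ is the symmetry category of a physical boundary subalgebra of $\otimes_\Z M_d(\C)$ if and only if $\nu(\cC)$ divides a power of $d$. In that case the subalgebra can be chosen invariant under a non-zero translation.
\end{thm}

\begin{proof}
Suppose $\cC$ is realized. By Theorem \ref{thm:reconstruct}, some primitive path satisfies \eqref{eq:rankone}. The rank of $\cM_{2kn}$ and the entries of $x_k$ are at most $d^{2n}$. So the pairs $(\cM_{2kn},x_k)$ fall into finitely many equivalence classes. Choose $k<l$ and a module equivalence $\Theta:\cM_{2ln}\to\cM_{2kn}$ with $[\Theta]x_k=x_l$. The endofunctor $T_{(2kn,2ln]}\Theta$ has matrix
$$d^{2n(l-k-1)}\,x_k\,y_{l-1}[\Theta].$$
This has rank one and trace $d^{2n(l-k)}$, which is therefore divisible by $\nu(\cC)$.

Conversely, suppose $\nu(\cC)$ divides a power of $d$. Then $\cC$ is integral. Let $\Lambda$ consist of $0$ and the primes that divide $D$ but not $d$. For each prime $p\in\Lambda$, choose an indecomposable $\cN_p$ and an endofunctor $S_p$ whose matrix $e_pv_pv_p^T$ has trace $\tau_p$ prime to $p$. Let $\alpha_p$ be the largest divisor of $D$ prime to $p$. For the index $0$, take $\cN_0=\cC$, $S_0=\rho_\cC$, $e_0=1$ and $\tau_0=\alpha_0=D$. Note that $D$ divides $\alpha_i\alpha_j$ whenever $i\ne j$.

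The greatest common divisor of the numbers $\alpha_i^2\tau_i$ divides $D^3$, and is divisible by no prime in $\Lambda$. So it divides $d^N$ for all large $N$. Every large enough multiple of this divisor is a combination of the $\alpha_i^2\tau_i$ with integer coefficients at least $D$. Hence for some $N$ we can write
$$d^N=\sum_{i\in\Lambda}z_i\alpha_i^2\tau_i,\qquad z_i\ge D.$$
Put $\beta_i=e_i\alpha_iz_i$ and $Q_{ij}=\bar\rho_{\cN_i}\rho_{\cN_j}$. Define an endofunctor $S$ of $\bigoplus_i\cN_i$ by its blocks
$$S_{ij}=Q_{ij}^{\oplus\,\alpha_i\beta_j/D}\quad(i\ne j),\qquad S_{ii}=S_i^{\oplus(\alpha_i^2z_i-D)}\oplus Q_{ii}^{\oplus e_i}.$$
By Lemma \ref{lem:rankone}, $S$ contains every simple endofunctor, and $[S_{ij}]=\alpha_i\beta_jv_iv_j^T$ for all $i,j$. Thus $[S]=xy$, where $x=(\alpha_iv_i)_i$ and $y=(\beta_jv_j^T)_j$. Moreover $yx=d^N$.

Let $T_k=S$ if $N$ divides $k$, and let $T_k$ be the identity otherwise. This path is primitive. It satisfies \eqref{eq:rankone} with $n=N$, $x_k=x$ and $y_k=d^Ny$. By Theorem \ref{thm:realize}, the image of $B(T)$ in $\otimes_\Z M_d(\C)$ realizes $\cC$. If we choose the same interleaving unitaries for every $k$, this image is invariant under translation by $2N$.
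\end{proof}

\subsection{Examples}\label{subsec:examples}

\begin{prop}\label{prop:pointed}
Let $G$ be a finite group, and let $[\omega]\in H^3(G,\mathrm U(1))$ have order $n$. Then $\nu(\Hilb(G,\omega))$ and $n$ have the same prime divisors.
\end{prop}

\begin{proof}
An indecomposable module category is given by a $G$-set $G/K$ and a cochain $\Psi\in C^2(G,\Map(G/K,\mathrm U(1)))$ with coboundary $\omega$ \cite{Ost}. In particular $[\omega]$ is trivial on $K$, so $n$ divides $[G:K]$ by transfer. Here $v=(1,\dots,1)^T$. By Lemma \ref{lem:rankone}(1), the traces contributed to \eqref{eq:nu} are multiples of $[G:K]$. Thus $n$ divides $\nu$.

Now let $p$ be a prime not dividing $n$, and let $P$ be a Sylow $p$-subgroup. We may assume $\omega$ takes values in the group $\mu_n$ of $n$-th roots of unity. If the stabilizers of a finite $G$-set $Z$ are $p$-groups, Shapiro's lemma gives $H^k(G,\Map(Z,\mu_n))=0$ for $k\ge1$. With $Z=G/P$ and $k=3$, we obtain a module category on $G/P$ whose cochain $\Psi$ takes values in $\mu_n$.

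Consider its linear endofunctor with all matrix entries equal to $1$. A module structure on this functor is a trivialization of the $2$-cocycle $\Psi(g,h)(x)\,\Psi(g,h)(y)^{-1}$, where $(x,y)\in G/P\times G/P$. One exists by the same vanishing with $k=2$. So $\nu$ divides $[G:P]$, which is prime to $p$.
\end{proof}

For instance, $A_5$ with an anomaly of order $2$ acts on a chain of qubits, whereas the construction of \cite{EJ} has $d=60$. Since $A_5$ has no proper subgroup whose index is a power of $2$, our construction needs a decomposable module category here.

\begin{cor}
With $G,\omega,n$ as above, a UHF algebra has an $\omega$-anomalous action of $G$ in the sense of \cite{EGP} if and only if $n^\infty$ divides its supernatural number.
\end{cor}

\begin{proof}
Necessity is \cite[Theorem B]{EGP}. For sufficiency we may assume $n\ge2$. By Theorem \ref{thm:dimension} and Proposition \ref{prop:pointed}, both $\Hilb(G,\omega)$ and $\Hilb(G,\omega^{-1})$ act on $M_{n^\infty}$ by bimodules, so sign conventions play no role. An invertible bimodule of finite order acts trivially on the ordered group $K_0=\Z[1/n]$. By cancellation it is free of rank one as a right module, so it comes from an automorphism. The tensor structure supplies the unitaries of an anomalous action. Now tensor with the trivial action on the given UHF algebra.
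\end{proof}

By Proposition \ref{prop:pointed}, every group anomaly rules out some local dimension. The next example shows that this fails for non-invertible symmetries, and completes the proof of Theorem \ref{thmC}.

\begin{ex}{\textbf{An anomalous symmetry of every qudit chain}.}
Let $q\ge13$ be prime, let $G=\mathrm{SL}_2(\F_q)$, and let $P$ be the unipotent upper triangular subgroup, which has order $q$. Let $\cC$ be the category of bimodules over the group algebra of $P$ in $\Hilb(G)$. By \cite{Ost}, its indecomposable module categories come from pairs $(K,\psi)$ with $K\le G$ and $\psi\in Z^2(K,\mathrm U(1))$. Such a module category has rank one exactly when $PK=G$ and $\psi$ is non-degenerate on $P\cap K$.

Since $P$ is cyclic, rank one forces $P\cap K=1$, so $K$ has index $q$. Then $K$ contains the unique involution $-1$. By Galois's theorem, $\mathrm{PSL}_2(\F_q)$ has no subgroup of index $q$ for primes $q>11$. So $\cC$ has no fiber functor. We show that nevertheless $\nu(\cC)=1$.

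For $K=G$ and $\psi=1$, the module category is $\Rep(P)$. Its endofunctors are the representations of $G$, acting by restriction and tensor product. The Steinberg representation restricts to the regular representation of $P$, whose matrix has rank one and trace $q$. So $\nu(\cC)$ divides $q$.

For $K=1$, the simple objects form the $G$-set $Z=\F_q^2\setminus\{0\}$. The endofunctors are the non-negative elements of $\Z[G]$, acting through the permutation representation. Let $W\subseteq\Z[Z]$ be the lattice of vectors with sum zero. An element of $\Z[G]$ that kills $W$ has rank at most one, and its trace is its augmentation. So it suffices to find a non-negative such element with augmentation prime to $q$.

Filter the $\F_q$-valued functions on $\F_q^2$ by polynomial degree. The associated graded module is $\F_q[x,y]/(x^q,y^q)$. Its homogeneous pieces are the simple modules $\mathrm{Sym}^j$, $0\le j\le q-1$, and their duals, and they are trivial only in degrees $0$ and $2q-2$. Removing the origin, we see that $\F_q[Z]$ has exactly one trivial composition factor. So $W/qW$ has none.

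Let $\Z_q$ denote the $q$-adic integers, and let $e\in\Z_q[G]$ be a primitive idempotent for the projective cover of the trivial module. It has augmentation $1$ and kills $W/qW$, so it kills $\Z_q\otimes W$. By flatness, the annihilator of $W$ in $\Z[G]$ spans the annihilator of $\Z_q\otimes W$ over $\Z_q$. It therefore contains an element with augmentation prime to $q$. Adding a large multiple of $\sum_{g\in G}g$ makes this element non-negative and preserves both properties. Hence $\nu(\cC)=1$.
\end{ex}

The classification also yields uniqueness statements without ancillas. The next one applies, for example, to $\Hilb(\Z/p\Z,\omega)$ with $p$ prime and $[\omega]\ne1$.

\begin{cor}
Suppose the regular module is the only indecomposable module category of $\cC$. Then any two realizations of $\cC$ on $\otimes_\Z M_d(\C)$ are conjugate by a quantum cellular automaton.
\end{cor}

\begin{proof}
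Represent a realization by a path satisfying \eqref{eq:rankone}. Each $\cM_k$ is a sum of copies of $\cC$. By Lemma \ref{lem:rankone}(1), $x_k=(\alpha_{k,i}v_\cC)_i$ and $y_k=(\beta_{k,j}v_\cC^T)_j$ with integer coefficients. Module endofunctors of $\cC$ are determined by their matrices. So $T_{(2kn,(2k+2)n]}\cong U_kV_k$, for the column $U_k=(\rho_\cC^{\oplus\alpha_{k,i}})_i$ and the row $V_k=(\one^{\oplus\beta_{k,j}})_j$.

Then $V_kU_{k+1}\cong\rho_\cC^{\oplus d^{2n}/D}$. So $T$ is interleaved with the path that has this functor at every $2n$-th site and identities elsewhere. Since $\rho_\cC\rho_\cC\cong\rho_\cC^{\oplus D}$, replacing $n$ by a multiple only regroups the sites of that path. Its inclusion is therefore independent of $n$, up to bounded spread equivalence.
\end{proof}

\section{Symmetric gapped states}\label{sec:states}

Let $B\subseteq A=\otimes_\Z M_d(\C)$ be a physical boundary subalgebra with symmetry category $\cC$, where $d\ge2$. As in \cite{EJ}, a state $\phi$ is \textit{symmetric} if $\phi\circ E=\phi$. A \textit{symmetric Hamiltonian} is a formal sum $H=\sum_Ih_I$ of self-adjoint terms $h_I\in B_I$, with uniformly bounded norms and lengths $|I|$. A \textit{gapped ground state} is a pure state $\phi$ for which there is $\Delta>0$ such that
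$$\phi(x^*[H,x])\ge\Delta\big(\phi(x^*x)-|\phi(x)|^2\big)\qquad\text{for all local }x.$$
A pure state is \textit{split} if its GNS space factors as $\cH_L\otimes\cH_R$, with $A_{\le0}$ and $A_{>0}$ acting irreducibly on the two factors. Gapped ground states are split, by Hastings's area law and a theorem of Matsui \cite{Has,Mat}.

\begin{thm}\label{thm:LSM}
The following are equivalent.
\begin{enumerate}
\item Some symmetric Hamiltonian has a symmetric gapped ground state.
\item There is a symmetric pure split state on $A$.
\item $\cC$ has a fiber functor.
\end{enumerate}
\end{thm}

\begin{proof}
We have just recalled that (1) implies (2).

Assume (2), and let $(\cH,\Omega)$ be the GNS representation of such a state $\phi$. Let $X\in\cC$, and let $\xi\in X$ be localized in a finite interval. If $f\ge0$ is local and supported far enough to the left, then $E(f)$ commutes with $\xi$. Hence
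$$\langle\xi|f\xi\rangle\le\kappa\langle\xi|E(f)\xi\rangle=\kappa\,E(f)^{1/2}\langle\xi|\xi\rangle E(f)^{1/2}\le\kappa\|\xi\|^2E(f).$$
Apply $\phi=\phi\circ E$. We find that on some $A_{\le a}$ with $a<0$, the vector functional of $\xi\boxtimes\Omega$ is bounded by a multiple of $\phi$. So it is normal there with respect to $\cH$. Since $A_{\le0}$ is the tensor product of $A_{\le a}$ with a matrix algebra, the functional is also normal on $A_{\le0}$. The same argument applies to $A_{>0}$.

Such vectors $\xi\boxtimes\Omega$ are dense in $X\boxtimes_A\cH$. So this space carries commuting normal representations of $\mathcal B(\cH_L)$ and $\mathcal B(\cH_R)$ extending the action of $A$. It is therefore a multiple of $\cH$, with multiplicity space $W(X)=\Hom_A(\cH,X\boxtimes_A\cH)$. The maps
$$W(X)\otimes W(Y)\to W(X\boxtimes_AY),\qquad v\otimes w\mapsto(1_X\boxtimes w)v,$$
are unitary and associative. So $W$ is a unitary tensor functor. Each $W(X)$ is dualizable, and hence finite-dimensional. This proves (3).

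Assume (3), and let $\mathcal F$ be a module category of rank one. Condition (1) is invariant under bounded spread equivalence. So by Theorem \ref{thm:reconstruct}, we may work in $B(T)\subseteq A(T)$ for a primitive path satisfying \eqref{eq:rankone}.

Up to equivalence there are only finitely many simple functors between indecomposable module categories. By \eqref{eq:rankone}, the number of simple summands of $T_I$ therefore tends to infinity with $|I|$, uniformly in the position of $I$. If $S$ is one of these summands and $J<I<K$ are adjacent with $|J|,|K|\ge r$, then $T_JST_K$ contains every simple functor. So the multiplicity of \textit{each} simple functor in $T_I$ tends to infinity uniformly.

Consequently, for $l$ large and $I_k=(kl,(k+1)l]$, we can choose simple module functors $P_k:\mathcal F\to\cM_{kl}$ and isometric module maps
$$w_k:\bar P_kP_{k+1}\to T_{I_k},\qquad s_k:\one_{\mathcal F}\to P_k\bar P_k.$$
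For $j<k$, let $\Pi_{j,k}\in B(T)_{I_j\cup\dots\cup I_k}$ be the range projection of the isometry
$$(w_j\otimes\cdots\otimes w_k)(1_{\bar P_j}\otimes s_{j+1}\otimes\cdots\otimes s_k\otimes1_{P_{k+1}}).$$
The projections $\Pi_k:=\Pi_{k-1,k}$ commute, and $\Pi_{j,k}=\Pi_{j+1}\cdots\Pi_k\ne0$.

Let $x\in A(T)$ be supported in $I_{j+1}\cup\dots\cup I_{k-1}$. Compressing $x$ by this isometry gives $1_{\bar P_j}\otimes z\otimes1_{P_{k+1}}$, where $z$ is a natural endomorphism of $\one_{\mathcal F}$. Since $\mathcal F$ has rank one, $z$ is a scalar, which we call $\phi(x)$. Thus
$$\Pi_{j,k}\,x\,\Pi_{j,k}=\phi(x)\,\Pi_{j,k}.$$
It follows that $\phi$ is a well-defined state, and that it is the only state equal to $1$ on every $\Pi_k$. So it is pure. It is symmetric because $\phi\circ E$ is also $1$ on every $\Pi_k$. Finally, for $H=\sum_i(1-\Pi_i)$ and $x$ as above,
$$\phi(x^*[H,x])=\sum_i\phi(x^*(1-\Pi_i)x)\ge\phi(x^*(1-\Pi_{j,k})x)=\phi(x^*x)-|\phi(x)|^2.$$
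This proves (1).
\end{proof}

\begin{cor}
If $\cC$ has no fiber functor and a symmetric Hamiltonian has a unique ground state, then that state is not gapped.
\end{cor}

\begin{proof}
The finite sum $H_J=\sum_{I\subseteq J}h_I$ lies in $B$. Let $\psi_J$ be a state on $B$ supported on its lowest spectral projection. Then $\psi_J\circ E$ is a symmetric ground state of $H_J$. Any weak* limit point as $J$ exhausts $\Z$ is a symmetric ground state of $H$. So a unique ground state is symmetric, and Theorem \ref{thm:LSM} applies.
\end{proof}

\end{document}
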